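\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\newcommand{\Dr}{\mathscr{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{The number of delta-matroids \\ and the dimension of the $\Delta$-Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d_n$ be the number of delta-matroids on $n$ elements, and let $e_n$ be the number of even ones. We prove that
$$\log_2 d_n=(1+o(1))\,2^{n-1}\qquad\text{and}\qquad \log_2 e_n=(1+o(1))\,\frac{2^n}{n}\qquad\text{as }n\rightarrow\infty.$$
This closes, on the logarithmic scale, both gaps left by Funk, Mayhew, and Noble. The upper bound on $e_n$ is obtained by covering the {\em $\Delta$-Dressian}, the set of real valuated even delta-matroids, with few linear subspaces of small dimension. The same covering shows that the $\Delta$-Dressian has dimension $(1+o(1))2^n/n$.
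\end{abstract}

\maketitle

\section{Introduction}
\subsection{Delta-matroids and their enumeration}
A {\em delta-matroid} on a finite set $E$ is a nonempty collection $\F$ of subsets of $E$, called {\em feasible}, such that
\begin{itemize}
\item[\bf (D)] for all $F,G\in\F$ and all $i\in F\sd G$ there is a $j\in F\sd G$ with $F\sd\{i,j\}\in\F$.
\end{itemize}
Here $j=i$ is allowed. A delta-matroid is {\em even} if the sizes of its feasible sets all have the same parity. Delta-matroids go back to Bouchet \cite{Bou87}. They arise from principal minors of symmetric and skew-symmetric matrices and from graphs embedded in surfaces. Delta-matroids and even delta-matroids are the counterparts of matroids for the root systems of types $B$ and $D$.

The logarithm of the number of matroids on $n$ elements is known to within a factor $2+o(1)$. The lower bound comes from constant weight codes \cite{Knu74,GS80}, and the upper bound is due to Bansal, Pendavingh, and van der Pol \cite{BPvdP15}. Funk, Mayhew, and Noble \cite{FMN18} raised the corresponding question for the numbers $d_n$ and $e_n$ of delta-matroids and even delta-matroids on $\{1,\ldots,n\}$. They show that $\log(d_n+1)/2^{n-1}$ is at least $1$ and decreases with $n$, and they leave open whether its limit is $1$. Their computations for $n\leq 6$ bound the limit by about $1.3$. In the even case they prove that
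$$n-1-\log n\leq \log\log e_n\leq n-\log n+O(\log\log n),$$
which determines $\log e_n$ up to a power of $\log n$. To our knowledge these are the best previous bounds. All logarithms are to base 2, except for $\ln$.

We settle both problems. For delta-matroids and large $n$, we obtain
$$2^{n-1}\leq \log d_n\leq \left(1+n^{-1/20}\right)2^{n-1},$$
so the limit is indeed 1. For even delta-matroids, we obtain
$$\log e_n=(1+o(1))\frac{2^n}{n}.$$
This is twice the value given by the construction from codes in \cite{FMN18}, so in the even case neither of the earlier bounds is tight.

The approach is taken from Pendavingh's work on the Dressian \cite{Pen24}. That paper lifts bounds from small coordinate projections to the whole Dressian by an inequality of Shearer type, extending \cite{BPvdP14}. It also introduces {\em subspace containers}: a small family of linear subspaces of low dimension that together contain all valuations of a matroid. Our bound on $d_n$ is a lift of this kind, from the 3-dimensional faces of the cube. The bound on $e_n$ uses subspace containers, although the problem does not mention valuations. The distance to the nearest feasible set of an even delta-matroid is a valuation, and so it is a point of the $\Delta$-Dressian $\Dr_n$. Our main technical result, Theorem \ref{thm:container}, covers $\Dr_n$ with $2^{o(2^n/n)}$ subspaces of dimension $(1+o(1))2^n/n$. Each of these is a coordinate subspace up to a negligible number of dimensions, which makes it easy to count the delta-matroids inside. As a by-product, we find that
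$$\dim \Dr_n=(1+o(1))\frac{2^n}{n}.$$

The container lemma of \cite{Pen24} loses a factor 2 in the dimension and a logarithmic factor in the size of the exponent, and we can afford neither. We keep its scheme of lowering the dimension by revealing one coordinate projection after another, but we choose the projections at random and measure progress differently. Section \ref{sec:containers} shows that almost all values of a valuation can be recomputed from a small sample, and that the remaining coordinates nearly form a twofold packing of the cube.

\section{Preliminaries}
\subsection{The cube}
Throughout, $E=\{1,\ldots,n\}$, and subsets of $E$ are viewed as vertices of the $n$-cube. We abbreviate $X+i:=X\sd\{i\}$. Let $V$ be the set of even subsets of $E$, and put $N:=|V|=2^{n-1}$.

The {\em star} of an odd set $Y$ is $\{Y+i:i\in E\}\subseteq V$. There are $N$ stars, and each element of $V$ is in $n$ of them. A {\em triple} is a set of the form $\{Y+a,Y+b,Y+c\}$, with $Y$ odd and $a,b,c$ distinct. The triple determines its {\em center} $Y$. For $U\subseteq V$, let $t(U)$ denote the number of triples contained in $U$. If $U$ meets the star of $Y$ in $k_Y$ elements, then
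\begin{equation}\label{eq:stars}
\sum_Y k_Y=n|U|\qquad\text{and}\qquad \sum_Y\binom{k_Y}{3}=t(U).
\end{equation}
For $S\subseteq V$, we write $\R^S$ for the subspace of vectors in $\R^V$ that vanish outside $S$.

\subsection{Valuations}
A {\em valuation} is a function $p:V\rightarrow\R$ such that
\begin{itemize}
\item[\bf (V)] for all distinct odd sets $Y,Z$, the minimum of $p(Y+i)+p(Z+i)$ over $i\in Y\sd Z$ is attained at least twice.
\end{itemize}
These are the valuated even delta-matroids of Dress and Wenzel \cite{DW91}, or tropical Wick vectors \cite{Rin12}, that are finite on all of $V$. The {\em $\Delta$-Dressian} $\Dr_n\subseteq\R^V$ is the set of all valuations. It is a finite union of polyhedral cones, and $\dim\Dr_n$ is the largest dimension of such a cone.

Replacing each feasible set $F$ with $F+1$ preserves {\bf (D)}, so exactly half of the even delta-matroids satisfy $\F\subseteq V$. Wenzel \cite{Wen93} showed that in an even delta-matroid the element $j$ in {\bf (D)} can be chosen so that $j\neq i$ and both $F+i+j$ and $G+i+j$ are feasible. The next lemma is known, see \cite{Rin12}. We include a proof for convenience.

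\begin{lemma}\label{lem:distance}
Let $\F\subseteq V$ be a delta-matroid, and let $\nu(X):=\min\{|X\sd F|:F\in\F\}$. Then the restriction of $\nu$ to $V$ is a valuation.
\end{lemma}
\proof By parity, $\nu(X+i)=\nu(X)\pm1$. Say that $i$ is a {\em descent} at $X$ if $\nu(X+i)<\nu(X)$. This happens exactly when $i\in X\sd F$ for some feasible $F$ nearest to $X$. Let $Y\neq Z$ be odd, and let $m_i\in\{0,1,2\}$ count at how many of $Y,Z$ the element $i$ is a descent. We must show that the maximum of $m_i$ over $Y\sd Z$ is attained twice. Suppose that only $i$ attains it. As $|Y\sd Z|\geq 2$ we have $m_i\geq1$, and we may assume that $i$ is a descent at $Y$.

Suppose that $m_i=2$. Take feasible sets $F,G$ nearest to $Y,Z$ respectively, with $i\in Y\sd F$ and $i\in Z\sd G$. Then $i\in F\sd G$, so there is a $j\in F\sd G$ other than $i$ with $F+i+j,G+i+j\in\F$. Since $F$ and $G$ are nearest, $j\notin Y\sd F$ and $j\notin Z\sd G$. Hence $j\in Y\sd Z$, the two new feasible sets are again nearest, and $m_j=2$, a contradiction.

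So $m_i=1$, and $m_j=0$ for the other $j\in Y\sd Z$. Take $F$ nearest to $Y$ with $i\in Y\sd F$, and $G$ nearest to $Z$, so that $|F\sd G|$ is minimal. Then $F\sd G$ contains all of $Y\sd Z$ except $i$. By parity there is a $k\in F\sd G$ outside $Y\sd Z$, and it lies in $Y\sd F$ or in $Z\sd G$. In the first case, {\bf (D)} gives a feasible set $F+k+j$ with $j\in F\sd G$. This set is nearest to $Y$, differs from $Y$ in $i$, and is closer to $G$ than $F$ is, contrary to our choice. In the second case we replace $G$ in the same way.\endproof

\subsection{Counting tools}
We write $H$ for Shannon entropy and $h$ for the binary entropy function. Shearer's Lemma \cite{CGFS86} states that if each coordinate of a random vector $X$ lies in exactly $k$ of the index sets $A_1,\ldots,A_s$, then $H(X)\leq \frac1k\sum_i H(X_{A_i})$. It holds equally for conditional entropies.

A set of size $N$ has at most $(eN/m)^m$ subsets of size at most $m$. Also, $\ell\geq m$ linear forms on a real vector space of dimension at most $m$ have at most $\sum_{i\leq m}2^i\binom{\ell}{i}\leq(2e\ell/m)^m$ distinct sign vectors.

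Finally, we use the 3-uniform case of the container lemma of Balogh, Morris, and Samotij \cite[Proposition 3.1]{BMS15}; see also \cite{ST15}. For a hypergraph $\mathcal{H}$, let $\Delta_i(\mathcal{H})$ be the largest number of edges containing a common set of $i$ vertices.
\begin{theorem}\label{thm:bms}
For each $c>0$ there is a $\delta>0$ with the following property. Let $\theta\in(0,1)$, and let $\mathcal{H}$ be a 3-uniform hypergraph with vertex set $C$ and $e(\mathcal{H})>0$ edges, such that
$$\Delta_i(\mathcal{H})\leq c\,\theta^{i-1}e(\mathcal{H})/|C|\qquad\text{for }i=1,2,3.$$
Then there is a map $f$ on subsets of $C$ such that each independent set of $\mathcal{H}$ is contained in $T\cup f(T)$ for some $T\subseteq C$ with $|T|\leq2\theta|C|$ and $|f(T)|\leq(1-\delta)|C|$.
\end{theorem}

\section{The number of delta-matroids}
Give each vertex of the cube the value 1 if it is feasible and 0 otherwise. Deleting two antipodal vertices from a 3-dimensional face leaves a hexagon. A {\em violation} consists of two antipodal vertices of such a face with value 1, and three consecutive vertices of their hexagon with value 0. In other words, $F$ and $F+a+b+c$ are feasible while $F+a$, $F+a+b$ and $F+a+c$ are not. By {\bf (D)}, a delta-matroid has no violation.

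\begin{lemma}\label{lem:box}
If the values of at most three vertices of a 3-dimensional face are prescribed, then the other vertices can be given values so that a violation arises.
\end{lemma}
\proof Call the other vertices free. Since at least five vertices are free, some antipodal pair $y,\bar y$ is free. Let $S$ be the set of vertices with prescribed value 1. We are done unless $S$ meets every three consecutive vertices of the hexagon of $y,\bar y$. In that case $S$ contains two opposite vertices of the hexagon, or consists of three alternate ones.

Opposite vertices of the hexagon are antipodal in the face. Their own hexagon has at most one prescribed vertex, so it has three consecutive free vertices, and we are done. If $S$ consists of alternate vertices, then we may assume that $S=\{y+a,y+b,y+c\}$. Now give $\bar y+a$ the value 1, and give $\bar y+b,\bar y,\bar y+c$ the value 0. Together with $y+a$, these form a violation.\endproof

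Lemma \ref{lem:box} suggests that a face carries at most 4 bits, but this is only true if its vertices are nearly independent. We arrange that by conditioning on a random set of vertices, a device known from \cite{Mon08,RT12}. For a random 0/1 vector $X=(X_v:v\subseteq E)$ and sets of vertices $A,R$, put
$$\gamma(A\mid R):=\sum_{v\in A}H(X_v\mid X_R)-H(X_A\mid X_R).$$

\begin{lemma}\label{lem:pin}
Let $R$ contain each vertex independently with probability $\tau$, and let $A$ be a uniformly random 3-dimensional face. Then $\Ex\,\gamma(A\mid R)\leq 8\left(\tau^7\lfloor n/3\rfloor\right)^{-1/2}$.
\end{lemma}
\proof Put $g_v(R):=H(X_v\mid X_R)\in[0,1]$. By the chain rule,
$$\gamma(A\mid R)\leq\sum_{v\in A}\big(g_v(R)-g_v(R\cup(A\setminus\{v\}))\big).$$
Fix $v$, and take $s=\lfloor n/3\rfloor$ faces $A_1,\ldots,A_s$ through $v$ with disjoint sets of directions. The sets $P_i:=A_i\setminus\{v\}$ are disjoint, so the number $Z$ of indices $i$ with $P_i\subseteq R$ is binomial with mean $s\tau^7$. As $\Ex\,g_v(R\cup P_i)=\Ex[g_v(R)\mid P_i\subseteq R]$, we have
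$$\frac1s\sum_{i=1}^s\Ex\big[g_v(R)-g_v(R\cup P_i)\big]=\Ex\left[g_v(R)\left(1-\frac{Z}{s\tau^7}\right)\right]\leq\frac{\sqrt{\operatorname{Var}Z}}{s\tau^7}\leq(s\tau^7)^{-1/2}.$$
The lemma follows by averaging over all choices of $v$ and $A_1,\ldots,A_s$.\endproof

\begin{theorem}\label{thm:dn}
For all sufficiently large $n$, we have $\log d_n\leq(1+n^{-1/20})2^{n-1}$.
\end{theorem}
\proof Let $X$ be the indicator vector of a uniformly random delta-matroid, and let $R$ and $A$ be as in Lemma \ref{lem:pin} with $\tau:=n^{-1/19}$. There are $\binom n32^{n-3}$ faces of dimension 3, and each vertex is in $\binom n3$ of them. By Shearer's Lemma,
$$\log d_n=H(X)\leq \Ex\,H(X_R)+\Ex\,H(X\mid X_R)\leq\tau2^n+2^{n-3}\,\Ex\,H(X_A\mid X_R).$$

Fix $R$, $A$ and the value of $X_R$. Let $\mu$ be the conditional distribution of $X_A$, and let $\gamma$ be its relative entropy with respect to the product of its marginals. Averaging $\gamma$ over the value of $X_R$ gives $\gamma(A\mid R)$. Call $v\in A$ free if both its values have probability at least $\tau$ under $\mu$.

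If at most four vertices are free, then $H(\mu)\leq4+4h(\tau)$. Otherwise, prescribe the more likely value at each vertex that is not free, and apply Lemma \ref{lem:box}. The resulting violation involves five vertices. It has probability at least $\tau^5$ under the product of the marginals and probability 0 under $\mu$, so that $\gamma\geq-\log(1-\tau^5)\geq\tau^5$. In both cases,
$$H(\mu)\leq4+4h(\tau)+4\gamma/\tau^5.$$
By Lemma \ref{lem:pin}, the mean of $\gamma$ is $O(n^{-6/19})$. Hence $\Ex\,H(X_A\mid X_R)\leq4+O(n^{-1/19}\log n)$, and the theorem follows.\endproof

\section{Subspace containers for the $\Delta$-Dressian}\label{sec:containers}
In this section $n$ is sufficiently large, and we put
$$m:=\lfloor Nn^{-1.02}\rfloor.$$
Note that $V$ has at most $n^{2m}$ subsets of size at most $m$.

\subsection{Active vertices}
A {\em block} is the set $Q\subseteq V$ of the eight even vertices of a 4-dimensional face of the cube. It splits into four antipodal pairs $\{u,\bar u\}$. For $x\in\R^V$ and $v\in Q$, define
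$$\beta_x(v,Q):=\min\big\{x(u)+x(\bar u)-x(\bar v):u\in Q\setminus\{v,\bar v\}\big\}.$$
This number depends only on the values of $x$ on $Q\setminus\{v\}$.

Fix a valuation $p$. By {\bf (V)} with $|Y\sd Z|=4$, the minimum of $p(u)+p(\bar u)$ is attained by at least two of the four pairs of each block. It follows that $p(v)\geq\beta_p(v,Q)$, with equality if the pair of $v$ attains the minimum. If it does, we say that $v$ is {\em active} in $Q$.

A triple $T=\{Y+a,Y+b,Y+c\}$ is contained in the $n-3$ blocks
\begin{equation}\label{eq:blocks}
T\cup\{Y+a+b+c\}\cup P_d,\qquad P_d:=\{Y+d,\;Y+a+b+d,\;Y+a+c+d,\;Y+b+c+d\},
\end{equation}
where $d\in E\setminus\{a,b,c\}$. The sets $P_d$ are pairwise disjoint. In each of these blocks, the elements of $T$ lie in three different pairs, so {\em at least one element of $T$ is active}.

\begin{lemma}\label{lem:activity}
For $\alpha\geq n^2$, at most $13N\sqrt{\alpha}/n^2$ vertices are active in $\alpha$ or fewer blocks.
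\end{lemma}
\proof Let $U$ be the set of these vertices, and put $k:=n|U|/N$. We must show that $k\leq13\sqrt\alpha/n$, so we may assume that $k\geq6$. By \eqref{eq:stars} and convexity, $t(U)\geq Nk(k-1)(k-2)/6\geq Nk^3/12$. Each triple in $U$ has an active element in each of $n-3$ blocks, and a vertex of a block lies in 12 triples of that block. Hence
$$(n-3)Nk^3/12\leq(n-3)\,t(U)\leq12\alpha|U|=12\alpha Nk/n.$$
So $k^2\leq144\alpha/(n(n-3))$, as required.\endproof

Each triple $T$ has an element that is active in at least $(n-3)/3$ of the blocks \eqref{eq:blocks}. We call the first such element $v$, in some fixed order of $V$, the {\em owner} of $T$. The {\em premise} of $T$ is the 3-element set $(T\setminus\{v\})\cup\{Y+a+b+c\}$. Put $M:=\lceil n^{0.4}\rceil$. A vertex is {\em poor} if it does not own $M$ triples with pairwise disjoint premises.

\begin{lemma}\label{lem:poor}
The set $U$ of poor vertices satisfies $t(U)\leq Nn^{-0.19}$.
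\end{lemma}
\proof Let $k_Y$ be as in \eqref{eq:stars}, and for $v\in U$ let $\kappa(v)$ be the largest $k_Y$ among the stars containing $v$. We claim that $v$ owns at most $9M\kappa(v)$ triples contained in $U$.

The union of a maximal family of disjoint premises of triples owned by $v$ has at most $3M$ elements, and it meets the premise of every triple owned by $v$. Each of its elements has the form $u=v+i+j$. Consider the triples $T\subseteq U$ owned by $v$ whose premise contains a given $u$. If $u\in T$, then the center of $T$ is $v+i$ or $v+j$, which leaves at most $2\kappa(v)$ choices for $T$. If $u\notin T$, then $T=\{v,v+a+i,v+a+j\}$ for some $a$. Here $v+a+i$ is an element of $U$ in the star of $v+i$, which leaves at most $\kappa(v)$ choices. This proves the claim.

Put $K:=216M$. For $k>K$ we have $k^2\leq12\binom k3/K$, and hence
$$t(U)\leq9M\sum_{v\in U}\kappa(v)\leq9M\Big(K|U|+\sum_{Y:\,k_Y>K}k_Y^2\Big)\leq9MK|U|+\frac{t(U)}{2}.$$
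So $t(U)\leq4000M^2|U|$. Since $k\leq2+\binom k3$ for all integers $k\geq0$, \eqref{eq:stars} gives $n|U|\leq2N+t(U)$. As $M^2=o(n)$, it follows that $|U|\leq3N/n$, and then $t(U)\leq12000M^2N/n\leq Nn^{-0.19}$.\endproof

\subsection{Recomputing a valuation from samples}
For $R\subseteq V$ and $x\in\R^V$, define $x^R\in\R^V$ as follows. If $v\in R$, then $x^R(v):=x(v)$. If $v\notin R$, then
$$x^R(v):=\max\{\beta_x(v,Q):v\in Q,\ Q\setminus\{v\}\subseteq R\},$$
or $x^R(v):=0$ if there is no such block $Q$. Thus $x^R$ depends only on the values of $x$ on $R$.

For the valuation $p$, let $D(R)$ be the set of those $v\notin R$ that are not active in any block $Q$ with $Q\setminus\{v\}\subseteq R$. Then $p^R$ agrees with $p$ outside $D(R)$. We will take several samples in turn. In each sample, only the values that the previous sample failed to recompute have to be supplied.

Choose independent random sets $R_1,\ldots,R_{19}\subseteq V$ in the following way.
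\begin{enumerate}
\item For $j\leq18$, put $\alpha_j:=n^{4-j/10}$. Mark each element of $V$ independently with probability $q_j:=3\ln(n)/\alpha_j$, and let $R_j$ consist of all $v\in V$ within distance 2 of a marked element.
\item The set $R_{19}$ contains each element of $V$ independently with probability $\tau:=n^{-1/8}$.
\end{enumerate}
This distribution does not depend on $p$. Put $D_0:=V$ and $D_j:=D(R_j)$. With $U$ the set of poor vertices, define
$$S_j:=R_j\cap D_{j-1}\quad\text{for }j=1,\ldots,19,\qquad S_{20}:=D_{19}\setminus U.$$

\begin{lemma}\label{lem:sample}
For each valuation $p$, we have $|S_1|+\cdots+|S_{20}|\leq m$ with probability at least $1/2$.
\end{lemma}
\proof Let $1\leq j\leq18$. If $v$ is active in $Q$ and its antipode $\bar v$ in $Q$ is marked in round $j$, then $Q\setminus\{v\}\subseteq R_j$, so that $v\notin D_j$. Different blocks through $v$ have different antipodes. A vertex that is active in more than $\alpha_j$ blocks therefore lies in $D_j$ with probability at most $e^{-q_j\alpha_j}=n^{-3}$. By Lemma \ref{lem:activity},
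$$\Ex|D_j|\leq14Nn^{-j/20},$$
and this also holds for $j=0$. Each vertex is in $R_j$ with probability at most $q_jn^2$, independently of $D_{j-1}$. Hence
$$\Ex|S_j|\leq q_jn^2\cdot14Nn^{-(j-1)/20}=42N\ln(n)\,n^{(j+1)/20-2}\leq42N\ln(n)\,n^{-1.05}.$$
Likewise, $\Ex|S_{19}|\leq\tau\,\Ex|D_{18}|\leq14Nn^{-1.025}$.

Now let $v\notin U$, and take $M$ triples owned by $v$ with disjoint premises. The probability that $R_{19}$ contains none of these premises is at most $e^{-\tau^3M}\leq e^{-n^{0.025}}$. For each of the $M$ triples, $v$ is active in at least $(n-3)/3$ of the blocks \eqref{eq:blocks}, and the probability that $R_{19}$ contains none of the corresponding sets $P_d$ is at most $e^{-\tau^4(n-3)/3}$. If none of these $M+1$ events occurs, then $v\notin D_{19}$. So $\Ex|S_{20}|\leq Nn^{-3}$.

The expected total size is at most $m/2$, and the lemma follows from Markov's inequality.\endproof

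\begin{lemma}\label{lem:subspaces}
There is a family $\mathcal{W}$ of at most $n^{240m}$ subspaces of $\R^V$, each of dimension at most $m$, with the following property. For each $p\in\Dr_n$ there are $W\in\mathcal{W}$ and $U\subseteq V$ such that $p\in W+\R^U$ and $t(U)\leq Nn^{-0.19}$.
\end{lemma}
\proof Whether a sequence $(R_1,\ldots,R_{19})$ satisfies the bound of Lemma \ref{lem:sample} for $p$ depends only on which vertices are active in which blocks. There are at most $2^{Nn^4}$ such activity patterns. By drawing $Nn^4+1$ sequences independently and taking a union bound, we find a list of that many sequences such that each valuation satisfies the bound for at least one of them.

Let $p\in\Dr_n$, and take such a sequence from the list. We construct subspaces $W_0,\ldots,W_{19}$ so that $\dim W_j\leq|S_1|+\cdots+|S_j|$, and so that $W_j$ contains a vector that agrees with $p$ outside $D_j$. Put $W_0:=\{0\}$. Given $W_{j-1}$, the space $W':=W_{j-1}+\R^{S_j}$ contains a vector $y$ that agrees with $p$ on $R_j$. Then $y^{R_j}=p^{R_j}$ agrees with $p$ outside $D_j$.

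For each $v$, the definition of $x^{R_j}(v)$ involves only the linear forms $x(u)+x(\bar u)-x(\bar v)$, of which there are at most $n^4$. Consider the differences between any two forms that belong to the same $v$. There are at most $Nn^8$ differences in all. Their signs at $y$ determine a linear map $\lambda:\R^V\rightarrow\R^V$ with $\lambda(y)=y^{R_j}$. We put $W_j:=\lambda(W')$. Since $\dim W'\leq m$, the number of possible sign vectors for given $W'$ is at most $(2eNn^8/m)^m\leq n^{10m}$.

Finally, let $W:=W_{19}+\R^{S_{20}}$, and let $U$ be the set of poor vertices. Then $\dim W\leq m$ and $p\in W+\R^U$, and Lemma \ref{lem:poor} bounds $t(U)$. The space $W$ is determined by a sequence from the list, by $S_1,\ldots,S_{20}$, and by 19 sign vectors. So at most $(Nn^4+1)\,n^{40m}\,n^{190m}\leq n^{240m}$ spaces arise in this way.\endproof

\subsection{Containers}
It remains to capture the sets $U$ in few sets of nearly optimal size.

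\begin{lemma}\label{lem:sets}
Let $0<\epsilon\leq1$. If $n$ is sufficiently large in terms of $\epsilon$, then there is a family $\mathcal{K}$ of subsets of $V$ such that
\begin{enumerate}
\item each $U\subseteq V$ with $t(U)\leq Nn^{-0.19}$ satisfies $|U\setminus C|\leq m$ for some $C\in\mathcal{K}$,
\item $|C|\leq(2+\epsilon)N/n$ for all $C\in\mathcal{K}$, and
\item $\log\#\mathcal{K}=O_\epsilon(m\log^2n)$.
\end{enumerate}
\end{lemma}
\proof Choose $s$ with $n^{0.9}/2<2^s\leq n^{0.9}$, and put $b:=\lfloor n/2^s\rfloor$. Let $\phi:E\rightarrow\mathbb{F}_2^s$ take each value $b$ or $b+1$ times, and give each odd set $Y$ the color $\sum_{i\in Y}\phi(i)$. Each color class has $N/2^s$ elements, and each $v\in V$ lies in $b$ or $b+1$ stars of each color.

Given $U$, some color class $\mathcal{Y}$ contains the centers of at most $t(U)/2^s\leq m$ triples in $U$. By deleting one vertex from each of these triples, we obtain a set $U'$ with $|U\setminus U'|\leq m$ that contains no triple with center in $\mathcal{Y}$. We construct a decreasing sequence of sets $C\supseteq U'$, starting with $C=V$ and continuing as long as
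$$x:=b|C|/|\mathcal{Y}|\geq2+\epsilon/2.$$

Put $k:=\max\{3,\lfloor x/2\rfloor\}$. Then $k\geq x/3$ and $x-k+1\geq\epsilon x/5$. In each star with center in $\mathcal{Y}$, select by some fixed rule as many disjoint $k$-subsets of $C$ as possible. These stars contain on average at least $x$ elements of $C$, so the number of selected sets is at least
$$|\mathcal{Y}|(x-k+1)/k\geq\epsilon b|C|/(5k).$$
Let $\mathcal{H}$ be the hypergraph on $C$ whose edges are the 3-subsets of the selected sets. Then $U'$ is independent in $\mathcal{H}$. As $\binom k3\geq k^3/27$, and as two vertices have at most two stars in common, we have
$$e(\mathcal{H})\geq\epsilon bk^2|C|/135,\qquad\Delta_1(\mathcal{H})\leq bk^2,\qquad\Delta_2(\mathcal{H})\leq2k,\qquad\Delta_3(\mathcal{H})=1.$$
So Theorem \ref{thm:bms} applies with $c=270/\epsilon$ and $\theta=1/(k\sqrt b)$. It gives a set $T$ with $U'\subseteq T\cup f(T)$ and
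$$|T|\leq\frac{2|C|}{k\sqrt b}\leq\frac{6|\mathcal{Y}|}{b^{3/2}}=O(Nn^{-1.05}).$$
We replace $C$ with $T\cup f(T)$. Since $n$ is large, $|T|\leq m$, and the new set has at most $(1-\delta/2)|C|$ elements.

The process stops after $O_\epsilon(\log n)$ steps. At that point $|C|<(2+\epsilon/2)N/(b2^s)\leq(2+\epsilon)N/n$. The final set is determined by $\mathcal{Y}$ and the successive sets $T$, which proves (3).\endproof

\begin{theorem}\label{thm:container}
For each $\epsilon>0$ and all sufficiently large $n$, there is a family $\mathcal{C}$ of pairs $(W,C)$, with $W$ a subspace of $\R^V$ and $C\subseteq V$, such that
\begin{enumerate}
\item each $p\in\Dr_n$ lies in $W+\R^C$ for some $(W,C)\in\mathcal{C}$,
\item $\dim W\leq Nn^{-1.01}$ and $|C|\leq(2+\epsilon)N/n$ for all $(W,C)\in\mathcal{C}$, and
\item $\log\#\mathcal{C}\leq Nn^{-1.01}$.
\end{enumerate}
\end{theorem}
\proof We may assume that $\epsilon\leq1$. Take all pairs $(W+\R^S,C)$, where $W\in\mathcal{W}$, $C\in\mathcal{K}$, and $S\subseteq V$ has at most $m$ elements. The three properties follow from Lemmas \ref{lem:subspaces} and \ref{lem:sets}, with $S=U\setminus C$ for (1).\endproof

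In the terminology of \cite{Pen24}, this is an $(\alpha,\beta)$-container with $\alpha=(2+o(1))/n$ and $\beta=o(1/n)$.

\begin{corollary}\label{cor:upper}
We have $\dim\Dr_n\leq(1+o(1))2^n/n$ and $\log e_n\leq(1+o(1))2^n/n$.
\end{corollary}
\proof A convex cone that is covered by finitely many subspaces lies in one of them. So $\dim\Dr_n$ is at most the largest value of $\dim W+|C|$, which gives the first bound.

Let $\F\subseteq V$ be a delta-matroid. By Lemma \ref{lem:distance}, its distance function $\nu$ lies in $W+\R^C$ for some $(W,C)\in\mathcal{C}$. The restriction of $\nu$ to $V\setminus C$ belongs to the projection of $W$ on those coordinates. A vector in this projection is determined by at most $\dim W$ fixed coordinates, and $\nu$ takes values in $\{0,\ldots,n\}$. As $\F=\nu^{-1}(0)$, there are at most $(n+1)^{\dim W}$ possibilities for $\F\setminus C$, and at most $2^{|C|}$ for $\F\cap C$. Hence
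$$\log(e_n/2)\leq Nn^{-1.01}\big(1+\log(n+1)\big)+(2+\epsilon)N/n$$
for each $\epsilon>0$ and all sufficiently large $n$.\endproof

\section{Constructions, and a conjecture}
\subsection{Twofold packings}
A set $I\subseteq V$ is a {\em twofold packing} if it meets each star in at most two elements, that is, if $t(I)=0$.

\begin{lemma}\label{lem:packing}
Let $I$ be a twofold packing, where $n\geq3$. Then each nonnegative $p\in\R^I$ is a valuation, and $V\setminus J$ is a delta-matroid for each $J\subseteq I$.
\end{lemma}
\proof We verify {\bf (V)}. If $|Y\sd Z|=2$, then the two terms coincide. If $|Y\sd Z|\geq6$, then at most four terms are nonzero, so at least two vanish. If $|Y\sd Z|=4$, then the terms correspond to the four pairs of a block. Three vertices from different pairs are at mutual distance 2, so they have the form $X$, $X+a+b$, $X+a+c$ and lie in the star of $X+a$. Hence $I$ meets at most two of the pairs, and again two terms vanish.

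Now let $p$ be the indicator function of $J$, let $F,G\in V\setminus J$, and let $i\in F\sd G$. For $Y=F+i$ and $Z=G+i$, the term of $i$ in {\bf (V)} vanishes. So the term of some other $j\in F\sd G$ vanishes, and $F+i+j\notin J$. Finally, $V\setminus J$ is nonempty as $n\geq3$.\endproof

Kabatyanskii and Panchenko \cite{KP88} showed that there are binary codes of length $n-1$ and minimum distance 3 with $(1-o(1))2^{n-1}/n$ words, as $n\rightarrow\infty$ through all integers. Adding a parity bit gives a set $I_0\subseteq V$ of the same size that meets each star at most once. Its translate $I_1:=\{X+1+2:X\in I_0\}$ has the same property and is disjoint from $I_0$. So $I_0\cup I_1$ is a twofold packing with $(1-o(1))2^n/n$ elements. Lemma \ref{lem:packing} and Corollary \ref{cor:upper} now yield:

\begin{theorem}
As $n\rightarrow\infty$, we have $\log e_n=(1+o(1))2^n/n$ and $\dim\Dr_n=(1+o(1))2^n/n$.
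\end{theorem}

\subsection{Delta-matroids that are not even}
The following construction is from \cite{FMN18}. Let $\F$ consist of all odd sets and an arbitrary collection of even sets, and let $F,G\in\F$ and $i\in F\sd G$. If $F$ is even or $G=F+i$, then $F+i$ is feasible. Otherwise $F+i+j$ is odd, and hence feasible, for any other $j\in F\sd G$. So $\F$ is a delta-matroid, and with Theorem \ref{thm:dn} we obtain:

\begin{theorem}
For all sufficiently large $n$, we have $2^{n-1}\leq\log d_n\leq(1+n^{-1/20})2^{n-1}$.
\end{theorem}

We have not obtained an asymptotic formula for $d_n$ itself, but there is a natural candidate. For fixed $i$, the sets $X$ for which $|X\setminus\{i\}|$ has a given parity form an induced matching of the cube with $2^{n-1}$ vertices. The complement of any subset of this matching is a delta-matroid, and there are $2n$ such matchings. For a random subset, there are on average $(n+1)/2$ places where a vertex outside the matching can be made infeasible as well. This heuristic suggests:

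\begin{conjecture}
As $n\rightarrow\infty$, we have $d_n=(1+o(1))\,2n\,e^{(n+1)/2}\,2^{2^{n-1}}$.
\end{conjecture}

\section{Final remarks}
\subsection{Comparison with matroids}
Sparse paving matroids, whose non-bases form a code of minimum distance 4, account for the number of matroids on the logarithmic scale \cite{PvdP15}. The analogous statement fails for even delta-matroids. By \cite{BTW16}, the number of codes of minimum distance 4 in $V$ is $2^{(1+o(1))2^{n-1}/n}$, which is only $e_n^{1/2+o(1)}$. The reason for the difference is that two adjacent non-bases of a matroid force many more non-bases, whereas two infeasible sets in a star force nothing.

Our results do not narrow the factor 2 for matroids. We obtain sharp constants because nearly perfect codes are known to exist in the cube, and the corresponding problem for its middle layer is open.

\subsection{The number of cells}
Theorem \ref{thm:container} also bounds the number of activity patterns of valuations, which play the role of the cells counted in \cite{Pen24}. A pattern is determined by the signs of at most $Nn^4$ linear forms, and each container has dimension at most $3N/n$. So the logarithm of the number of patterns is $O(2^n\log(n)/n)$. It would be interesting to know whether the factor $\log n$ is needed.

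\end{document}
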